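\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rank}}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Uniqueness Theorem\\ for Commuting Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em commuting extension} of a tuple of matrices of size $n$ is a tuple of pairwise commuting matrices of size $r>n$ which have the given matrices as their top left blocks. Koiran proved that, under six rank conditions on the commutators, a triple of matrices has essentially at most one extension of size $r$, that it has no smaller one, and that the extension can be found in the ground field if it exists in the algebraic closure. This paper contains:
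\begin{itemize}
\item[(i)] A one-page, self-contained proof of this theorem over any field. It uses only two of the six conditions.
\item[(ii)] A uniqueness theorem and an algorithm for $p\geq 3$ matrices, given by the same proof.
\item[(iii)] A genericity theorem, by which these results apply up to $r=(3p-5)n/(2p-3)$. This exceeds Koiran's bound $4n/3$ as soon as $p\geq 4$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $K$ be a field and let $A_1,\ldots,A_p\in M_n(K)$. A {\em commuting extension} of size $r>n$ of this tuple consists of pairwise commuting matrices
\begin{equation}\label{eq:block}
Z_i=\begin{pmatrix} A_i & B_i\\ C_i & D_i\end{pmatrix}\in M_r(K),\qquad i=1,\ldots,p.
\end{equation}
Such extensions underlie Strassen's lower bound on tensor rank~\cite{strassen}. They were named by Degani, Schiff and Tannor~\cite{degani}, who used them to build cubature formulas, and they have since led to an algorithm for overcomplete tensor decomposition~\cite{koiran-tensor}.

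Throughout the paper we write
$$s=r-n,\qquad X_{kl}=[A_k,A_l]=A_kA_l-A_lA_k,$$
and $\Ima X$ is the column space of a matrix $X$. A change of basis in the last $s$ coordinates turns one commuting extension into another~\cite{degani}. Explicitly, for $N\in GL_s(K)$, conjugation by $\diag(I_n,N)$ acts as
\begin{equation}\label{eq:action}
\begin{pmatrix} A_i & B_i\\ C_i & D_i\end{pmatrix}\longmapsto
\begin{pmatrix} A_i & B_iN^{-1}\\ NC_i & ND_iN^{-1}\end{pmatrix}.
\end{equation}
Two extensions related in this way are {\em equivalent}. An extension is {\em essentially unique} if every extension of the same size is equivalent to it.

\subsection{Our results}

Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[Koiran {\cite[Theorem 1]{koiran}}]\label{th:three}
Let $A_1,A_2,A_3\in M_n(K)$, and suppose that for all distinct $k,l,m\in\{1,2,3\}$:
\begin{itemize}
\item[(i)] $\rk X_{kl}=2s$;
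\item[(ii)] $\dim(\Ima X_{kl}+\Ima X_{km})=3s$.
\end{itemize}
Then every commuting extension of $(A_1,A_2,A_3)$ has size at least $r=n+s$, and any two extensions of size $r$ are equivalent. If there is an extension of size $r$ over the algebraic closure $\overline K$, there is one over $K$.
\end{theorem}

The hypotheses amount to six rank conditions. We will use only
\begin{equation}\label{eq:two}
\rk X_{12}=2s\qquad\text{and}\qquad \dim(\Ima X_{12}+\Ima X_{13})=3s.
\end{equation}
With one small change the proof applies to $p\geq3$ matrices (Theorem~\ref{th:many}), and it is constructive (Theorem~\ref{th:algo}). These two statements contain the corresponding results of~\cite{koiran}. They also apply beyond $r=4n/3$, for instance up to $r=7n/5$ for four matrices (Theorem~\ref{th:generic}).

\subsection{Methods}

The proof in~\cite{koiran} first locates the three spaces $\Ima B_k$, as pairwise intersections of the images of the commutators. It then fixes $B_1$ and splits each commutator along a direct sum. This identifies $C_2$, $B_3$, $C_1$, $C_3$ and $B_2$ in turn, and further linear systems give the $D_k$. The statement on the ground field comes from the analysis of a nine-step algorithm.

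We do not intersect images or split commutators. Instead we work modulo the image of the single commutator $X_{12}$. In this quotient $X_{13}$ becomes $B_3C_1$ and $X_{23}$ becomes $B_3C_2$. The common left factor is exactly what the action~\eqref{eq:action} can absorb, so $C_1$ and $C_2$ can be read directly from the input. One matrix product then gives all the other blocks of $Z_1$ and $Z_2$. Finally, a matrix that commutes with $Z_1$ and $Z_2$ is determined by its top left block. The outcome is a normal form with entries in $K$, which proves uniqueness and the statement on the ground field at the same time.

\subsection{Earlier work}

The closest work is~\cite{koiran}, which contains the only previous proof of Theorem~\ref{th:three} that we know of. The identity $X_{kl}=B_lC_k-B_kC_l$ and the resulting rank bound are due to Strassen~\cite{strassen}. From~\cite{koiran} we take the analysis of the equality case in this bound, and the general plan of using up the action~\eqref{eq:action} before solving linear equations. That paper also obtains the $D_k$ from an off-diagonal block of the commutation relations. The ingredients of Lemma~\ref{lem:com} below are therefore known, and we reprove them.

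Kothari, Moitra and Wein~\cite[Appendix B]{kmw} compute commuting extensions by means of tensor decomposition. Their method concerns generic inputs and at least 19 matrices, and for large $p$ it reaches larger values of $r$ than ours. It does not give Theorem~\ref{th:three}.

\subsection{Further work}

The case $p=2$ is not settled here. In our proof the only role of $A_3$ in the determination of $(Z_1,Z_2)$ is to reveal $C_1$ and $C_2$. It would be interesting to find these two blocks efficiently from $A_1$ and $A_2$ alone.

\subsection{Organization of the paper}

The complete proof of Theorem~\ref{th:three} is in Sections~\ref{sec:com} and~\ref{sec:three}. The rest of the paper treats more matrices (Section~\ref{sec:many}), the algorithm (Section~\ref{sec:algo}) and genericity (Section~\ref{sec:generic}).

\section{Uniqueness Theorems}

\subsection{Commutators}\label{sec:com}

\begin{lemma}\label{lem:com}
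A commuting extension of size $n+s$, over any field, satisfies
\begin{equation}\label{eq:main}
\begin{pmatrix} B_l & -B_k\\ D_l & -D_k\end{pmatrix}
\begin{pmatrix} C_k\\ C_l\end{pmatrix}
=\begin{pmatrix} X_{kl}\\ C_kA_l-C_lA_k\end{pmatrix}
\end{equation}
for all $k,l$. In particular $X_{kl}=B_lC_k-B_kC_l$ has rank at most $2s$. If $\rk X_{12}=2s$, then the $2s$ columns of $B_1$ and $B_2$ form a basis of $\Ima X_{12}$, and the $2s$ rows of $C_1$ and $C_2$ are linearly independent.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:main} is the equality of the first $n$ columns of $Z_kZ_l$ and $Z_lZ_k$. Its top row writes $X_{kl}$ as the product of an $n\times 2s$ matrix and a $2s\times n$ matrix. If such a product has rank $2s$, both factors have rank $2s$, and the left factor has the same image as the product.
\end{proof}

\subsection{Three matrices: proof of Theorem~\ref{th:three}}\label{sec:three}

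Assume~\eqref{eq:two}. By Lemma~\ref{lem:com}, an extension of size $n+s'$ can exist only if $2s=\rk X_{12}\leq 2s'$. This is the first assertion.

Since $\Ima X_{12}$ has codimension $s$ in $\Ima X_{12}+\Ima X_{13}$, we can fix a matrix $L\in M_{s,n}(K)$ such that
$$LX_{12}=0\qquad\text{and}\qquad \rk(LX_{13})=s.$$
Let $(Z_1,Z_2,Z_3)$ be a commuting extension of size $r$ over a field $F\supseteq K$. We show that it is equivalent over $F$ to a triple which has entries in $K$ and depends only on $A_1,A_2,A_3$ and $L$. Taking $F=K$ then gives the second assertion, and taking $F=\overline K$ gives the third.

\medskip\noindent{\bf Step 1: the blocks $C_1$ and $C_2$.}
By Lemma~\ref{lem:com} the columns of $B_1$ and $B_2$ lie in $\Ima X_{12}$, so $LB_1=LB_2=0$. Multiplying $X_{i3}=B_3C_i-B_iC_3$ by $L$ gives
$$LX_{13}=(LB_3)\,C_1,\qquad LX_{23}=(LB_3)\,C_2.$$
The $s\times s$ matrix $N=LB_3$ is invertible because $LX_{13}$ has rank $s$. After applying~\eqref{eq:action} with this $N$, we have
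$$C_1=LX_{13},\qquad C_2=LX_{23}.$$

\medskip\noindent{\bf Step 2: the matrices $Z_1$ and $Z_2$.}
The matrix $\left(\begin{smallmatrix}C_1\\ C_2\end{smallmatrix}\right)$ is now determined and has entries in $K$. Its rows are independent by Lemma~\ref{lem:com}, so it has a right inverse $Y$ over $K$. By~\eqref{eq:main},
\begin{equation}\label{eq:formula}
\begin{pmatrix} B_2 & -B_1\\ D_2 & -D_1\end{pmatrix}
=\begin{pmatrix} X_{12}\\ C_1A_2-C_2A_1\end{pmatrix}Y .
\end{equation}
Hence $Z_1$ and $Z_2$ are determined and have entries in $K$.

\medskip\noindent{\bf Step 3: the matrix $Z_3$.}
This matrix has top left block $A_3$ and commutes with $Z_1$ and $Z_2$. These conditions form a linear system with coefficients in $K$. It suffices to show that its solution over $F$ is unique, since Gaussian elimination then finds that solution in $K$.

The difference of two solutions is a matrix $\Delta=\left(\begin{smallmatrix}0&B\\ C&D\end{smallmatrix}\right)$ which commutes with $Z_1$ and $Z_2$. The top left block of $\Delta Z_i=Z_i\Delta$ reads
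$$BC_i=B_iC\qquad(i=1,2).$$
By Lemma~\ref{lem:com} the $C_i$ are surjective, the $B_i$ are injective, and $\Ima B_1\cap\Ima B_2=\{0\}$. Thus $\Ima B=\Ima (BC_i)\subseteq\Ima B_i$ for both values of $i$, which forces $B=0$. Then $B_1C=0$, so $C=0$. The top right block of $\Delta Z_1=Z_1\Delta$ now reads $0=B_1D$, so $D=0$. \qed

\subsection{More than three matrices}\label{sec:many}

The hypotheses on $A_3$ were needed only in Step~1. When more matrices are available, they can all contribute to that step. Let $Q$ be a matrix over $K$ with kernel $\Ima X_{12}$, and set
$$H=\begin{pmatrix} QX_{13} & QX_{23}\\ \vdots & \vdots\\ QX_{1p} & QX_{2p}\end{pmatrix}.$$
The row space of $H$ does not depend on the choice of $Q$.

\begin{theorem}\label{th:many}
Let $A_1,\ldots,A_p\in M_n(K)$, where $p\geq3$. If $\rk X_{12}=2s$ and $\rk H\geq s$, the three conclusions of Theorem~\ref{th:three} hold for $(A_1,\ldots,A_p)$.
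\end{theorem}

\begin{proof}
Minimality follows from Lemma~\ref{lem:com} as before. Fix a matrix $\Gamma$ made of $s$ independent rows of $H$. For any extension of size $r$ over $F\supseteq K$ we have $QB_1=QB_2=0$, hence
\begin{equation}\label{eq:H}
H=\begin{pmatrix} QB_3\\ \vdots\\ QB_p\end{pmatrix}(C_1\,|\,C_2).
\end{equation}
It follows that $\Gamma=N(C_1\,|\,C_2)$ for an $s\times s$ matrix $N$, which is invertible since $\rk\Gamma=s$. After applying~\eqref{eq:action} we have $(C_1\,|\,C_2)=\Gamma$. Step~2 is unchanged, and Step~3 applies to each of $Z_3,\ldots,Z_p$.
\end{proof}

\begin{remark}
The theorem for $p$ matrices in~\cite[Section 3.3]{koiran} asks that every $A_l$ with $l\geq2$ belong to a triple $(A_1,A_l,A_m)$ satisfying the hypotheses of Theorem~\ref{th:three}. The case $l=2$ alone gives $\rk X_{12}=2s$ and $\rk (QX_{1m})=s$. That theorem is therefore a special case of Theorem~\ref{th:many}.
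\end{remark}

\section{Computing the extensions}\label{sec:algo}

The proof of Theorem~\ref{th:many} translates into the following algorithm.
\begin{enumerate}
\item Compute $H$, and let $(C_1\,|\,C_2)$ consist of $s$ independent rows of $H$.
\item Find a right inverse $Y$ of $\left(\begin{smallmatrix}C_1\\ C_2\end{smallmatrix}\right)$, and obtain $Z_1,Z_2$ from~\eqref{eq:formula}.
\item For $k=3,\ldots,p$, solve for a matrix $Z_k$ with top left block $A_k$ that commutes with $Z_1$ and $Z_2$.
\item Output $(Z_1,\ldots,Z_p)$ if these matrices commute pairwise.
\end{enumerate}
The input is rejected if one of the steps fails.

\begin{theorem}\label{th:algo}
Under the hypotheses of Theorem~\ref{th:many}, this algorithm returns a commuting extension of size $r$ whenever there is one, and rejects otherwise. It performs a number of operations and equality tests in $K$ which is polynomial in $n$ and $p$.
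\end{theorem}

\begin{proof}
Any output is a commuting extension, by the final test. If an extension of size $r$ exists, the proof of Theorem~\ref{th:many} shows that the first three steps succeed and return an equivalent one. Each step consists of matrix products and Gaussian eliminations of polynomial size.
\end{proof}

\section{Generic inputs}\label{sec:generic}

Suppose that $\rk X_{12}=2s$. Then $Q$ has rank $n-2s$, so the condition $\rk H\geq s$ requires $s\leq(p-2)(n-2s)$, that is,
\begin{equation}\label{eq:range}
r\leq \frac{3p-5}{2p-3}\,n .
\end{equation}
We show that this whole range is attained. The model is that of~\cite[Section~5]{koiran}, from which we also borrow the use of diagonal $0/1$ matrices and of transposition. A property holds {\em generically} if it holds outside the zero set of a nonzero polynomial in the parameters.

\begin{theorem}\label{th:generic}
Let $K$ be infinite, let $p\geq 3$, and let $r>n$ satisfy~\eqref{eq:range}. Set $Z_i=R^{-1}\Lambda_iR$, where $R\in GL_r(K)$ and $\Lambda_1,\ldots,\Lambda_p$ are diagonal. For generic $R,\Lambda_1,\ldots,\Lambda_p$, the top left $n\times n$ blocks $A_i$ of the $Z_i$ satisfy the hypotheses of Theorem~\ref{th:many}.
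\end{theorem}

\begin{proof}
Consider the two following properties.
\begin{itemize}
\item[(a)] The system $B_kx=B_1y_k+B_2z_k$ $(k=3,\ldots,p)$, with unknowns $x,y_k,z_k\in K^s$, has only the zero solution.
\item[(b)] The $2s$ rows of $C_1$ and $C_2$ are independent.
\end{itemize}
Suppose that both hold. Taking $x=0$ in (a) shows that $(B_1\,|\,B_2)$ is injective. Together with (b) and~\eqref{eq:main}, this gives $\rk X_{12}=2s$ and $\ker Q=\Ima(B_1\,|\,B_2)$. The left factor in~\eqref{eq:H} is then injective by (a), and the right factor has rank $s$ by (b). Hence $\rk H=s$.

Each of (a) and (b) says that a certain matrix has full rank, and the entries of this matrix are polynomials in the parameters and in $1/\det R$. A nonzero maximal minor, multiplied by a power of $\det R$, is a nonzero polynomial. It is therefore enough to give one example for each property.

For (a), put $t=n-2s$, so that $r=3s+t$ and $s\leq(p-2)t$. Partition $\{1,\ldots,s\}$ into sets $J_3,\ldots,J_p$ of size at most $t$, some of which may be empty. Let $E_k\in M_s(K)$ be the diagonal $0/1$ matrix with support $J_k$. Choose $W\in M_{t,s}(K)$ so that, for each $k$, its columns indexed by $J_k$ are independent. With blocks of sizes $s,s,s,t$, take
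$$V=\begin{pmatrix} I_s\\ I_s\\ I_s\\ W\end{pmatrix},\qquad
\begin{aligned}
\Lambda_1&=\diag(0,I_s,0,0),\\
\Lambda_2&=\diag(0,0,I_s,0),\\
\Lambda_k&=\diag(E_k,0,0,0)\quad(k\geq3).
\end{aligned}$$
Let $R$ be an invertible matrix whose last $s$ columns form $V$, and let $U$ consist of the first $n$ rows of $R^{-1}$. Then $B_i=U\Lambda_iV$ and $\ker U=\Ima V$. For a solution of the system in (a), there are thus vectors $u_k\in K^s$ such that
$$(E_kx,\,-y_k,\,-z_k,\,0)=(u_k,\,u_k,\,u_k,\,Wu_k).$$
We get $WE_kx=0$, so $E_kx=0$ by the choice of $W$. Hence $u_k=y_k=z_k=0$ for all $k$, and $x=\sum_kE_kx=0$.

For (b), note that replacing $R$ by $(R^{-1})^T$ transposes each $Z_i$. Applied to the above example, in which $(B_1\,|\,B_2)$ is injective, this yields an example for (b).
\end{proof}

\begin{remark}
For $p=3$, property (a) says that $(B_1\,|\,B_2\,|\,B_3)$ is injective, and by symmetry (b) holds generically for every pair of indices. Then $\Ima X_{kl}=\Ima B_k\oplus\Ima B_l$ for all $k\neq l$. This recovers the result of~\cite{koiran} that all six hypotheses of Theorem~\ref{th:three} hold generically for $r\leq 4n/3$.
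\end{remark}

\end{document}
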